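\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\eps}{\epsilon}
\title{Adaptive stochastic knapsack with exact capacity:\\ An approximation scheme when jobs can be interrupted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adaptive stochastic knapsack problem, a policy processes jobs of independent random sizes within a fixed capacity, and may base each decision on what it has seen so far. Approximation schemes for this problem have required enlarging the capacity by a factor $1+\eps$. With the true capacity, the best published ratio is $2+\eps$, also in the well-studied model where jobs can be cancelled. We prove the following results for the true capacity and arbitrary size distributions.
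\begin{itemize}
\item[(i)] With fixed profits, there is a polynomial time approximation scheme (PTAS) when jobs can be cancelled, and also when they can be preempted and resumed. Each job may have several alternative modes. The running time is $N^{\mathsf{poly}(1/\eps)}$ on inputs of length $N$.
\item[(ii)] With cancellation, the scheme extends to hypercontractive rewards that are arbitrarily correlated with the sizes.
\item[(iii)] Neither hypothesis can be dropped. With two modes per job, the problem is APX-hard if jobs cannot be interrupted, and also if they can be cancelled but rewards are unrestricted.
\item[(iv)] With one mode and no interruption, fixed profits admit a PTAS if and only if arbitrary correlated rewards do.
\end{itemize}
The algorithms rest on a structure theorem in the spirit of the critical index of a halfspace: a near-optimal policy treats $\mathsf{poly}(1/\eps)$ jobs adaptively and then runs one non-adaptive batch.
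\end{abstract}

\section{Introduction}

The deterministic knapsack problem can be approximated to any accuracy in polynomial time, without exceeding the capacity. Once item sizes are random, most known approximation schemes give up the second property. They compete with the optimum for capacity $B$ while using capacity $(1+\eps)B$. This is a real concession, since the optimum can change by an unbounded factor between the two capacities.

De~\cite{De18} asked when the concession can be avoided. He studied the fixed-set model, in which all items are chosen in advance. For hypercontractive sizes he obtained a scheme with exact capacity by adapting Servedio's critical index~\cite{Ser07}: a few items are enumerated, and the rest obey a limit theorem.

This paper addresses the same question in the \emph{adaptive} model of Dean, Goemans and Vondr\'ak~\cite{DGV08}. Here items are jobs, the capacity is a deadline, and the next job may depend on the sizes seen so far. Our emphasis is on the variants in which a job that runs too long can be stopped~\cite{GKMR11,LY13,Ma18}. Two difficulties arise.
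\begin{enumerate}
\item An optimal policy may be a decision tree of exponential size. The known ways to compress it round the sizes, and pay for the rounding with extra capacity.
\item Without extra capacity, errors must be small compared with the room left by the important jobs. This room can have any order of magnitude, and the policy determines it after seeing the very fluctuations that we need to control.
\end{enumerate}
We overcome both when jobs can be interrupted. We also show that, in the same generality, no approximation scheme exists when they cannot.

\subsection{Our results}

\begin{definition}\label{def:instance}
An instance consists of an integer capacity $B\ge1$ and $n$ independent jobs. Each job has a list of \emph{modes}. A mode is an explicitly given, finitely supported joint distribution of a size $X\in\mathbb Z_{\ge0}$ and a reward $R\in\mathbb Q_{\ge0}$. Numbers are written in binary, and $N$ is the length of the input.

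A policy chooses the mode of a job, irrevocably, when it starts the job. The job completes and pays $R$ when it has received $X$ units of processing. Until then the policy knows only that it has not completed. The total processing may not exceed $B$. There are three models.
\begin{itemize}
\item \emph{Basic}: a started job runs until it completes. If it does not fit, it pays nothing and the process ends.
\item \emph{Cancellation}: a job may be abandoned at any time, for good.
\item \emph{Preemption}: a job may be suspended at any time and resumed later.
\end{itemize}
We write $\val(\pi)$ for the expected reward of a policy $\pi$, and $\OPT$ for its maximum in the model under discussion. The instance has \emph{fixed profits} if $R$ is constant in every mode.
\end{definition}

The problem of~\cite{DGV08} is the basic model with one mode per job and fixed profits. A \emph{PTAS} is an algorithm that, for each fixed $\eps>0$, makes the decisions of a possibly randomized policy of value at least $(1-\eps)\OPT$ in polynomial time. The capacity is never relaxed.

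\subsubsection{Approximation scheme for fixed profits}

\begin{theorem}\label{thm:fixed}
For fixed profits, both the cancellation model and the preemption model admit a PTAS, with running time $N^{O(\eps^{-10})}$. The size distributions and the number of modes are arbitrary. The policy handles $O(\eps^{-10})$ jobs adaptively and then runs a non-adaptive list of jobs with preset cut-offs.
\end{theorem}

For cancellation, this replaces the ratio $2+\eps$ of Li and Yuan~\cite{LY13} by $1+\eps$. Their scheme with extra capacity has an exponent of the form $2^{\mathsf{poly}(1/\eps)}$, so the exponent improves as well.

\subsubsection{Approximation scheme for hypercontractive rewards}

\begin{theorem}\label{thm:corr}
Suppose that $\E[R^2]\le\Delta\,\E[R]^2$ in every mode. Then the cancellation model admits a PTAS with running time $N^{O(\Delta^2\eps^{-12})}$. The sizes, and their correlation with the rewards, are arbitrary.
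\end{theorem}

This covers rewards that are $(c,2,4)$-hypercontractive in the sense of~\cite{De18}, meaning $\E[Y^4]\le c^4\E[Y^2]^2$ for $Y=R-\E[R]$. Indeed, H\"older's inequality gives $\E[Y^2]^{1/2}\le c^2\E|Y|\le2c^2\E[R]$, so we may take $\Delta=1+4c^4$.

\subsubsection{Hardness when a hypothesis is dropped}

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that approximating $\OPT$ within a factor $1-\eps_0$ is NP-hard in each of the following settings, even with at most two modes per job and two outcomes per mode:
\begin{itemize}
\item[(a)] the basic model with fixed profits;
\item[(b)] the cancellation model with unrestricted rewards.
\end{itemize}
Neither setting has a PTAS unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{theorem}

\subsubsection{The basic model with one mode}

We do not settle the basic model with one mode per job. We do show that fixed profits are no help there. In a \emph{timed instance}, each mode has a random integer size and a non-increasing step function $f\ge0$ that is eventually zero. Jobs run to completion one after another, and starting a mode at time $t$ earns $f(t)$. The basic model is the special case $f(t)=\E[R\cdot\mathbf 1_{X\le B-t}]$.

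\begin{theorem}\label{thm:equiv}
For instances with one mode per job, if one of the following problems has a PTAS, then all three do: the basic model with fixed profits, the basic model with arbitrary correlated rewards, and timed instances.
\end{theorem}

\subsection*{Prior work}

The fixed-set model is due to Kleinberg, Rabani and Tardos~\cite{KRT00}. After~\cite{De18}, De, Khanna and White~\cite{DKW25} treated arbitrary distributions with exact capacity, at the price of a larger overflow probability.

In the basic adaptive model, Dean, Goemans and Vondr\'ak~\cite{DGV08} gave a $(3+\eps)$-approximation. Bhalgat, Goel and Khanna~\cite{BGK11} improved this to $8/3+\eps$, and Bhalgat~\cite{Bha11} to $2+\eps$. Gupta, Krishnaswamy, Molinaro and Ravi~\cite{GKMR11} gave the first constant ratios for correlated rewards and cancellation. Li and Yuan~\cite{LY13} obtained $2+\eps$ for cancellation with fixed profits.

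For sizes written in unary, Ma~\cite{Ma18} obtained $2+\eps$ for correlated rewards, with or without cancellation, and showed that his linear program cannot do better. He obtained $27/4$ for a class of bandit problems that includes preemption, and observed that preemption can help even with uncorrelated rewards. Barak and Talgam-Cohen~\cite{BT26} review the current bounds and study policies of limited adaptivity. The approximation schemes of~\cite{BGK11,LY13,FLX18} for adaptive knapsack all enlarge the capacity.

Several of our tools are borrowed. Separating a few large jobs from many small ones goes back to~\cite{DGV08}. Pricing time in order to decouple the jobs is standard for bandit problems~\cite{Whi88,GM07}. Lemma~\ref{lem:bands} uses the shifting idea of Hochbaum and Maass~\cite{HM85}. Deterministic timed instances are essentially the generalized incremental knapsack problem of Faenza, Segev and Zhang~\cite{FSZ23}.

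\subsection*{Overview of our techniques}

\textbf{Proof overview of Theorems~\ref{thm:fixed} and~\ref{thm:corr}:} Call a piece of work light if it can earn only a tiny fraction of $\OPT$. An optimal policy goes beyond light work in only a constant number of jobs. We run those jobs for real, with their exact sizes, and merely simulate all the others. Since a job can be stopped, the real jobs never use more time than the simulated policy gave them. At the end we therefore still have the time $T$ that the simulation spent on light work. It remains to show that a non-adaptive batch can earn in time $T$ what the simulation earned.

If the order of magnitude of $T$ were known in advance, this would follow from linear programming duality and a martingale estimate. But $T$ is chosen by the policy, which can search through the $\log B$ possible scales for one on which it was lucky. A union bound over all scales costs too much. We instead group the scales by the \emph{value} of the batch linear program, which is monotone and bounded. Only $O(1/\eps)$ scales need a martingale estimate. Between them the value is nearly flat, and an exchange argument shows that it stays flat after deleting any set of jobs, in particular the set that was run for real.

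\medskip\noindent\textbf{Proof overview of Theorems~\ref{thm:hard} and~\ref{thm:equiv}:} Without cancellation, a job with a fixed profit can imitate a deadline. Give it a small chance of a size just below $B$, and add a valuable job that must be run last. If the first job starts early, its rare large size still fits. If it starts late, that size overflows and the valuable job is lost. Mixing such sizes produces any non-increasing reward function. Deadlines at geometrically growing times then encode interval selection.

\section{Some basics: steps, plans and batches}

Throughout, $0<\eps\le1/5$ and $\eta=\eps^3/4$. We prove guarantees of the form $1-O(\eps)$, and we may assume $\OPT>0$. Until Section~\ref{sec:hard}, cancellation or preemption is allowed.

\subsubsection*{Steps}
Let $x_1<\dots<x_\ell$ be the support of the size $X$ of a mode, and put $x_0=0$. \emph{Step $i$} is the processing from $x_{i-1}$ to $x_i$. If it is run, it completes the job with probability $h_i=\Pr[X=x_i\mid X\ge x_i]$. Processing that stops short of a support point earns nothing and reveals nothing, so it can be deferred until the step is finished. Hence we may assume that policies run only whole steps, and only steps that fit.

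The analysis uses a slightly wider class of \emph{stepped instances}. In these, a mode is any finite list of steps. A step has a non-negative integer length. When run, it makes a random non-negative payment and may end the job, independently of the past.

\subsubsection*{Plans and the batch linear program}
A \emph{plan} $o$ consists of a mode of some job and an index $i$. It runs the first $i$ steps of the mode, stopping earlier if the job ends. Its \emph{reach} is the total length of these $i$ steps. Let $\rho(o)$ be its expected payment and $\mu(o)$ the expected time it uses. For $S\subseteq[n]$ and $y,z\ge0$, define
\begin{equation}\label{eq:lp}
\Lambda_S(y,z)=\max\Big\{\sum_o\rho(o)w_o:\ \sum_o\mu(o)w_o\le y,\quad \sum_{o\text{ a plan of }j}w_o\le1\ \text{ for all }j,\quad w\ge0\Big\},
\end{equation}
where $o$ ranges over the plans of reach at most $z$ of the jobs outside $S$. This value is non-decreasing in $y$ and $z$. Scaling a solution shows that $\Lambda_S(ty,z)\le t\Lambda_S(y,z)$ for $t\ge1$.

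\begin{lemma}\label{lem:batch}
Suppose that capacity $r$ remains and no job outside $S$ has been started. In polynomial time we can sample a list of plans that earns at least $(1-\eps)^2\Lambda_S(r,\eta r)$ in expectation when run in order. In particular, $\Lambda_\emptyset(B,\eta B)\le\OPT/(1-\eps)^2$.
\end{lemma}
\begin{proof}
Let $w$ be an optimal solution. Each job independently selects its plan $o$ with probability $(1-\eps)w_o$, and no plan otherwise. Let $Y_j\le\eta r$ be the time that job $j$ would use. Then $\sum_j\E[Y_j]\le(1-\eps)r$ and $\sum_j\mathsf{Var}(Y_j)\le\eta r^2$. The plan of job $j$ certainly fits if $\sum_{i<j}Y_i\le(1-\eps/2)r$. This event is independent of job $j$. It always holds if $r=0$, and otherwise fails with probability at most $4\eta/\eps^2=\eps$ by Chebyshev's inequality.
\end{proof}

\subsubsection*{The algorithm}
Both approximation schemes use the following algorithm, with different values of an integer parameter $H$.
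\begin{enumerate}
\item Among the policies that start at most $H$ jobs, find one that maximizes
\[
\E\big[\text{reward}+\Lambda_S(r,\eta r)\big],
\]
where $S$ is the set of jobs it has started and $r$ is the remaining capacity when it stops. Call the maximum $D_H$.
\item Run this policy, and then run the batch of Lemma~\ref{lem:batch}.
\end{enumerate}
The first step is a dynamic program. A state lists at most $H$ jobs, with the mode of each, the number of its steps run, and whether it has ended. In the cancellation model it also records which job is running. The state determines $r$ exactly, and there are $N^{O(H)}$ states. Thus the algorithm runs in time $N^{O(H)}$ and earns at least $(1-\eps)^2D_H$. It remains to show that $D_H$ is close to $\OPT$.

\section{The structure of near-optimal policies}

\begin{definition}\label{def:split}
A stepped instance is \emph{$\theta$-split} if every mode is designated as one of the following.
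\begin{itemize}
\item A \emph{small} mode pays at most $\theta$ in total, with probability one. All its steps are \emph{light}.
\item A \emph{large} mode has a possibly empty initial segment of \emph{light} steps. These never end the job, and they pay deterministic amounts totalling at most $\theta$. Its other steps are \emph{heavy}.
\end{itemize}
A plan is light if all its steps are. Let $K_S(y,z)$ be the value of~\eqref{eq:lp} restricted to light plans.
\end{definition}

\begin{proposition}\label{prop:structure}
Consider a $\theta$-split instance, and let $W>0$ and $H$ satisfy
\begin{equation}\label{eq:params}
K_\emptyset(B,\eta B)\le2W,\qquad \theta\,(W+H\theta)\le10^{-8}\eps^6W^2 .
\end{equation}
Let $\pi$ be a policy that runs heavy steps in at most $H$ jobs. Then there is a policy $\pi'$ that starts at most $H$ jobs, all in large modes, such that
\[
\E\big[\text{\rm payment of }\pi'+K_S(r,\eta r)\big]\ge\val(\pi)-4\eps W .
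\]
Here $S$ is the set of jobs started by $\pi'$, and $r$ is its remaining capacity. Whenever $\pi'$ starts a job, it runs all the light steps at once. If $\pi$ never resumes a job, neither does $\pi'$.
\end{proposition}

In a run of $\pi$, let $S$ be the set of jobs in which a heavy step is run. Let $T$ be the time spent on jobs outside $S$, and let $A$ be the payment received from them.

The policy $\pi'$ runs $\pi$ internally and simulates light steps with its own coins. When $\pi$ reaches the first heavy step of a job, $\pi'$ runs the light steps of that job for real. These are deterministic, so they agree with the simulation. All heavy steps are run for real. At every moment $\pi'$ has used no more time than $\pi$. At the end it has started exactly the jobs in $S$, has received the payment of $\pi$ minus $A$, and has capacity $r\ge T$ left. The proposition therefore follows from
\begin{equation}\label{eq:goal}
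\E[A]\le\E\big[K_S(T,\eta T)\big]+4\eps W .
\end{equation}

To prove~\eqref{eq:goal}, let $2^m$ be the least power of two that is at least $B$. A \emph{scale} is one of $1,2,4,\dots,2^m$. Put
\[
k_S(x)=K_S(x,\eta x/4),\qquad k=k_\emptyset .
\]
For $x\le2^{m+1}\le4B$ we have
\begin{equation}\label{eq:bounded}
k_S(x)\le k(x)\le K_\emptyset(4B,\eta B)\le8W .
\end{equation}

\subsection{A single scale}

\begin{lemma}\label{lem:scale}
For each scale $x$ there is a random variable $Z_x\ge0$ with
\[
\E[Z_x]\le\frac{18}{\eps}\sqrt{84\,\theta\,(W+H\theta)}
\]
and the following property. On every run with $T\le x$, and for every $y$ with $\max(T,x/2)\le y\le x$,
\[
A\le K_S(y,\eta x/4)+\eps W+4\theta/\eta+Z_x .
\]
\end{lemma}

\begin{proof}
Put $z=\eta x/4$. A step is \emph{counted} if it belongs to a light plan of reach at most $z$. For $\lambda\ge0$, let $g_j(\lambda)$ be the maximum of $0$ and of $\rho(o)-\lambda\mu(o)$ over all such plans $o$ of job $j$. Then $0\le g_j\le\theta$, the function $g_j$ is non-increasing, and linear programming duality gives
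\begin{equation}\label{eq:dual}
K_S(y,z)=\min_{\lambda\ge0}\Big(\lambda y+\sum_{j\notin S}g_j(\lambda)\Big).
\end{equation}
Call $\lambda$ \emph{admissible} if it is a multiple of $\eps W/x$ in $[0,17W/x]$ and $\sum_{j=1}^ng_j(\lambda)\le8W+H\theta$. There are at most $18/\eps$ admissible values, and they do not depend on the run. Fix one of them.

\medskip\noindent\textbf{A martingale.}
For a job $j$ started in a small mode, let $P_j$ be the sum of two terms. The first is the payment received so far from its counted steps. The second is the largest expected value of
\[
\text{payment}-\lambda\cdot\text{time}
\]
obtainable by continuing this job with counted steps, where stopping at once is allowed. We have $0\le P_j\le\theta$, and $P_j\le g_j(\lambda)$ when the job is started. Suppose that a counted step of length $L$ changes $P_j$ to $P_j'$. Running this step and then continuing optimally was one of the options in the definition of $P_j$. Hence
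\begin{equation}\label{eq:bellman}
\bar P:=\E[P_j'\mid\text{past}]\le P_j+\lambda L .
\end{equation}
Put $\xi=P_j'-\bar P$. Call a counted step of a small mode \emph{included} if the total time spent on small modes before it begins is at most $x$. Let $M_\lambda$ be the sum of $\xi$ over the included steps. This is a sum of martingale differences, and the included steps have total length at most $x+z\le2x$.

\medskip\noindent\textbf{Its variance.}
The function $\psi(p)=2\theta p-p^2$ is non-negative, non-decreasing and $2\theta$-Lipschitz on $[0,\theta]$. By~\eqref{eq:bellman},
\[
\E[\psi(P_j')\mid\text{past}]=\psi(\bar P)-\E[\xi^2\mid\text{past}]\le\psi(P_j)+2\theta\lambda L-\E[\xi^2\mid\text{past}] .
\]
Sum this over the included steps. For each job the values of $\psi$ telescope to at most $\psi(g_j(\lambda))\le2\theta g_j(\lambda)$. Therefore
\[
\E[M_\lambda^2]\le2\theta\sum_jg_j(\lambda)+4\theta\lambda x\le2\theta(8W+H\theta)+68\,\theta W\le84\,\theta(W+H\theta).
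\]
So $Z_x=\sum_{\lambda\text{ admissible}}|M_\lambda|$ has the required expectation.

\medskip\noindent\textbf{The bound on $A$.}
Suppose $T\le x$. Jobs in small modes lie outside $S$, so all their counted steps are included. For such a job, summing~\eqref{eq:bellman} gives
\[
\text{counted payment}-\lambda\cdot\text{counted time}\le g_j(\lambda)+\text{the sum of its }\xi\text{'s}.
\]
For a job outside $S$ in a large mode, the counted steps that were run form a deterministic light plan. The left side is then at most $g_j(\lambda)$. A job outside $S$ that runs an uncounted step uses more than $z$ time. There are at most $T/z\le4/\eta$ such jobs, and each pays at most $\theta$. Thus, for every admissible $\lambda$,
\begin{equation}\label{eq:pathwise}
A\le\lambda T+\sum_{j\notin S}g_j(\lambda)+4\theta/\eta+Z_x .
\end{equation}
Now let $\lambda^*$ attain the minimum in~\eqref{eq:dual} for the realized $S$ and the given $y$. By~\eqref{eq:bounded}, $\lambda^*\le8W/y\le16W/x$ and $\sum_{j\notin S}g_j(\lambda^*)\le8W$. Round $\lambda^*$ up to a multiple $\lambda$ of $\eps W/x$. Since $|S|\le H$, this $\lambda$ is admissible. Moreover $\lambda T\le\lambda^*y+\eps W$ and $g_j(\lambda)\le g_j(\lambda^*)$. Substituting into~\eqref{eq:pathwise} proves the lemma.
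\end{proof}

\subsection{Reducing to few scales}

Define the \emph{level} of $x$ to be $\lfloor k(x)/(\eps W)\rfloor$. Mark the scales $1$ and $2^m$. Mark any other scale $x$ if $x/2$ and $4x$ have different levels. By~\eqref{eq:bounded}, the level changes at most $8/\eps$ times along $1,2,\dots,2^{m+1}$, and each change marks at most three scales. So at most $25/\eps$ scales are marked.

\begin{lemma}\label{lem:flat}
Let $x$ be an unmarked scale and let $x'$ be the next marked scale above it. For every $S\subseteq[n]$,
\[
k_S(x')\le k_S(x/2)+\eps W .
\]
\end{lemma}
\begin{proof}
The scales $x,2x,\dots,x'/2$ are all unmarked, so the level is constant from $x/2$ to $2x'$. Hence $k(2x')\le k(x/2)+\eps W$.

Take an optimal solution for $k(x/2)$. Write its value as $a+b$, where $b$ comes from the jobs in $S$. Then $a\le k_S(x/2)$. Combine its part on $S$ with an optimal solution for $k_S(x')$. The two parts use different jobs, and together they use expected time at most $x/2+x'\le2x'$. Therefore
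\[
k_S(x')+b\le k(2x')\le a+b+\eps W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Fix a run, and let $x$ be the least scale with $x\ge T$. We claim that
\begin{equation}\label{eq:allscales}
A\le K_S(T,\eta T)+2\eps W+4\theta/\eta+\sum_{u\text{ marked}}Z_u .
\end{equation}
There are three cases.
\begin{itemize}
\item If $T=0$, apply Lemma~\ref{lem:scale} with $x=y=1$. Reaches are integers, so $K_S(1,\eta/4)=K_S(0,0)$.
\item If $T\ge1$ and $x$ is marked, apply Lemma~\ref{lem:scale} with $y=T$, and use $\eta x/4\le\eta T$.
\item If $x$ is unmarked, apply Lemma~\ref{lem:scale} at the next marked scale $x'$, with $y=x'$. Then apply Lemma~\ref{lem:flat}, and note that $k_S(x/2)\le K_S(T,\eta T)$ because $T>x/2$.
\end{itemize}
This proves~\eqref{eq:allscales}. By~\eqref{eq:params}, we have $4\theta/\eta\le\eps W$ and
\[
\sum_{u\text{ marked}}\E[Z_u]\le\frac{450}{\eps^2}\sqrt{84\cdot10^{-8}\eps^6W^2}\le\eps W .
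\]
Taking expectations in~\eqref{eq:allscales} gives~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}

Set
\[
W=\OPT,\qquad\theta=10^{-9}\eps^8W,\qquad H=\lceil W/(\eps^2\theta)\rceil=\lceil10^9\eps^{-10}\rceil .
\]
The algorithm needs only $H$. Since $W+H\theta\le3W/\eps^2$, the second condition in~\eqref{eq:params} holds.

\subsubsection*{An auxiliary instance}
A mode with profit $v\le\theta$ is declared small and left unchanged. A mode with profit $v>\theta$ is declared large. For such a mode, let $q\ge0$ be the number of support points $x_i$ with $v\Pr[X\le x_i]\le\eps\theta$. Then $q<\ell$, and the job survives its first $q$ steps with probability at least $1-\eps$. These $q$ steps are declared light. In the auxiliary instance, each step $i\le q$ is replaced by a step of the same length that pays $vh_i$ surely and never ends the job. These payments total at most $\eps\theta/(1-\eps)\le\theta$, so the auxiliary instance is $\theta$-split.

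Compare a light plan of the auxiliary instance with the same plan in the original. The original has the same reach, uses no more time, and has at least $1-\eps$ times the expected payment. Thus
\begin{equation}\label{eq:compare}
\Lambda_S(y,z)\ge(1-\eps)K_S(y,z),
\end{equation}
where $\Lambda$ refers to the original instance and $K$ to the auxiliary one. By Lemma~\ref{lem:batch}, $K_\emptyset(B,\eta B)\le W/(1-\eps)^3\le2W$.

\subsubsection*{Few jobs reach a heavy step}
Take an optimal policy for the original instance. Fix a large mode, and let $a_i$ be the probability that its step $i$ is run. Since $a_{i+1}\le a_i(1-h_i)$, we have $a_i\ge a_{q+1}\Pr[X\ge x_i]$ for $i\le q+1$. The expected reward from this mode is therefore at least
\[
\sum_{i\le q+1}a_ih_iv\ \ge\ a_{q+1}\,v\Pr[X\le x_{q+1}]\ \ge\ a_{q+1}\,\eps\theta .
\]
So the expected number of jobs that reach a heavy step is at most $W/(\eps\theta)$. Stop the policy just before an $(H+1)$-st job would do so. By Markov's inequality, this happens with probability at most $\eps$.

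The expected future reward from any state is at most $W$. To see this, consider a fresh policy that first gives each unfinished, uncancelled job the processing it has had in that state, and then follows the continuation. It has enough time to do so. If such a job completes early, it pays its whole profit, and the rest of it can be simulated. The fresh policy thus earns at least as much as the continuation.

Hence the stopped policy has value at least $(1-\eps)W$. We copy it to the auxiliary instance. After each replaced step $i$, the copy tosses a coin and, with probability $h_i$, treats the job as completed. The copy $\pi$ has the same value, and runs heavy steps in at most $H$ jobs.

\subsubsection*{Returning to the original instance}
Let $\pi'$ be the policy given by Proposition~\ref{prop:structure}. Run it on the original instance. If a real job completes during its light steps, simulate the remainder of that job. The same jobs are started, and no more time is used.

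The light steps of each started job earn at least $1-\eps$ times their auxiliary payment in expectation. Its heavy payments are received for real whenever it survives the light steps. This has probability at least $1-\eps$, independently of the run of $\pi'$. Together with~\eqref{eq:compare}, this gives
\[
D_H\ge(1-\eps)\big(\val(\pi)-4\eps W\big)\ge(1-\eps)(1-5\eps)W .
\]
None of these transformations introduces a resumption, so the argument applies to both models. The algorithm earns at least $(1-8\eps)\OPT$. \qed

\section{Proof of Theorem~\ref{thm:corr}}

Set $W=\OPT$ and
\[
\gamma=\eps^2/\Delta,\qquad\theta=10^{-9}\eps^7\gamma W,\qquad H=\lceil W/(\eps\gamma\theta)\rceil=\lceil10^9\Delta^2\eps^{-12}\rceil .
\]
Since $W+H\theta\le3W/(\eps\gamma)$, the second condition in~\eqref{eq:params} holds.

In the cancellation model, an optimal deterministic policy commits to a plan whenever it starts a job, namely the steps it will run as long as the job does not complete. Its value is the expected sum of $\rho(o)$ over the chosen plans. We may assume that its choices depend only on the remaining capacity and the remaining jobs.

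Call a plan with last step $i$ \emph{regular} if $\Pr[X\ge x_i]\ge\gamma$. Let $i^*$ be the last step of the longest regular plan of a mode. Then $\Pr[X>x_{i^*}]<\gamma$, and the Cauchy--Schwarz inequality gives
\[
\E[R\cdot\mathbf 1_{X>x_{i^*}}]\le\sqrt{\gamma\,\E[R^2]}\le\eps\,\E[R].
\]
So this plan earns at least $1-\eps$ times as much as any plan of the mode. Cut every longer plan of the optimal policy at step $i^*$, and simulate the rest of it. The resulting policy uses only regular plans and has value at least $(1-\eps)W$.

Call a regular plan large if $\rho(o)>\gamma\theta$. The expected number of large plans used is at most $W/(\gamma\theta)$. Stop the policy just before its $(H+1)$-st large plan. This happens with probability at most $\eps$. What the policy would have done afterwards is itself a valid policy, of value at most $W$. We obtain a policy $\pi$ of value at least $(1-2\eps)W$.

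The auxiliary instance has one mode for each regular plan $o$, consisting of the steps of $o$.
\begin{itemize}
\item If $o$ is large, the mode is large, has no light steps, and keeps its payments.
\item Otherwise the mode is small. Its steps keep their lengths and their probabilities of ending the job. Only its last step $i$ pays, and it pays $\rho(o)/\Pr[X\ge x_i]\le\theta$ whenever it is run.
\end{itemize}
This instance is $\theta$-split, and $\pi$ has the same value in it. A light plan either pays nothing or has the same $\rho$, $\mu$ and reach as an original plan. Hence $K_S\le\Lambda_S$, and $K_\emptyset(B,\eta B)\le2W$ by Lemma~\ref{lem:batch}.

The policy $\pi'$ of Proposition~\ref{prop:structure} uses only large modes, so it is a policy for the original instance. Therefore $D_H\ge(1-6\eps)W$, and the algorithm earns at least $(1-8\eps)\OPT$. \qed

\section{Proof of Theorem~\ref{thm:hard} and Theorem~\ref{thm:equiv}}\label{sec:hard}

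A timed instance has \emph{ratio $C$} if $f(0)\le Cf(t)$ in every mode whenever $f(t)>0$. We write $V$ for the optimum of a timed instance. Starting later or having fewer jobs never increases the optimum, by simulation. So some optimal policy never starts a mode at a time when it earns zero.

\subsection{Fixed profits can imitate deadlines}

\begin{lemma}\label{lem:embed}
Consider a timed instance of ratio $C$, scaled so that $1/2\le V\le1$. Let $0<\delta\le1/2$ and $a=\delta/(4C)$. In polynomial time we can construct an instance of the basic model with fixed profits, with the same jobs and modes and one further single-mode job, such that:
\begin{itemize}
\item[(i)] $\OPT\ge1+a(1-\delta)V$;
\item[(ii)] every policy of value $1+g$ can be efficiently converted into a timed policy of value at least $g/a-\delta V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let all reward functions vanish after time $D$. We may truncate sizes at $D+1$. Put $B=(n+2)(D+1)$, and note that $f(0)\le V\le1$ in every mode.

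A timed mode $(X,f)$ becomes a mode with profit $v=af(0)$ and the following size. For each $t\le D$, the size is $B-t$ with probability $a(f(t)-f(t+1))$. We call these outcomes \emph{giant}; their total probability is $af(0)$. With the remaining probability, the size is drawn from $X$. The further job is the \emph{prize}. With $p=\delta/(2n)$, it has profit $1/p$, and its size is $0$ with probability $p$ and $B+1$ otherwise. Starting the prize earns $1$ in expectation, at any time.

Suppose that a mode other than the prize is started at time $t$, and let $\kappa$ be the probability that it does not fit. The giant size $B-t'$ fails to fit exactly when $t>t'$. Hence
\begin{equation}\label{eq:kappa}
\kappa\ge a\big(f(0)-f(t)\big).
\end{equation}
Equality holds if no giant outcome has occurred yet, because then all other outcomes fit. After a giant outcome the time exceeds $D$.

\medskip\noindent\emph{Proof of (ii).} In the following, sums range over the jobs started before the prize. One of them overflows with probability $\E\sum\kappa$, and in that case the prize is never started. The jobs after the prize contribute at most $pna$. By~\eqref{eq:kappa},
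\[
1+g\le\E\sum v+\Big(1-\E\sum\kappa\Big)+pna\le1+a\,\E\sum f(t)+pna .
\]
Jobs started after a giant outcome have $f(t)=0$. The timed policy follows the given policy and tosses its own coins for giant outcomes. It stops after the first giant outcome, or on reaching the prize. It earns $\E\sum f(t)\ge g/a-pn$, and $pn=\delta/2\le\delta V$.

\medskip\noindent\emph{Proof of (i).} Follow an optimal timed policy that never earns zero, until it stops or a giant outcome occurs. Then start the prize, unless there was an overflow. Equality holds in~\eqref{eq:kappa} throughout, so the value is
\[
1+\E\sum\big(v(1-\kappa)-\kappa\big)=1+\E\sum\big(af(t)-v\kappa\big)\ge1+a(1-aC)\,\E\sum f(t).
\]
Here we used $v\kappa\le a^2f(0)^2\le a^2Cf(t)$. A giant outcome occurs with probability $\E\sum af(0)\le aCV\le aC$. When it does, it forfeits a continuation worth at most $V$. Thus $\E\sum f(t)\ge(1-aC)V$, and $(1-aC)^2\ge1-\delta$.
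\end{proof}

The lemma gives
\begin{equation}\label{eq:sandwich}
1+a(1-\delta)V\le\OPT\le1+a(1+\delta)V\le2 .
\end{equation}
Moreover, a policy within a factor $1-a\delta/4$ of $\OPT$ has value at least $1+a(1-2\delta)V$. It therefore yields a timed policy of value at least $(1-3\delta)V$.

\subsection{Proof of Theorem~\ref{thm:hard}}

In the job interval selection problem, each of $n$ jobs has at most two intervals on the line. The task is to select as many pairwise disjoint intervals as possible, at most one per job. Spieksma~\cite{Spi99} proved this problem MAX SNP-hard. Thus, for some $\alpha>0$, approximating its optimum within a factor $1-\alpha$ is NP-hard. He also showed that a greedy algorithm achieves a factor $1/2$. We may assume that the intervals are closed, with endpoints in $\{1,\dots,4n\}$. Fix $\delta=\alpha/10$.

Turn the interval $[s,e]$ into a timed mode with deterministic size $2^e$ and reward $f(t)=\mathbf 1_{t<2^s}$. Disjoint intervals run from left to right are all rewarded, since $\sum_{e'<s}2^{e'}<2^s$. Conversely, if $[s,e]$ is rewarded after $[s',e']$ has been run, then $e'<s$. So the timed optimum $V$ equals the optimum of interval selection, and the ratio is $C=1$.

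\medskip\noindent\emph{Part (a).} Use the greedy solution to scale the rewards so that $1/2\le V\le1$, and apply Lemma~\ref{lem:embed}. Each resulting mode has two outcomes. By~\eqref{eq:sandwich}, estimating $\OPT$ within a factor $1-a\delta/4$ determines $V$ within a factor $1\pm2\delta$. This is NP-hard.

\medskip\noindent\emph{Part (b).} Put $B=(n+2)2^{4n}$ and $p=\delta/n$. The interval $[s,e]$ becomes the mode with
\[
(X,R)=\begin{cases}(2^e,\ 0)&\text{with probability }1-p,\\ (B-2^s+1,\ 1/p)&\text{with probability }p.\end{cases}
\]
A plan has positive expected reward only if it includes both steps. In that case its expected reward is $1$, it must start before time $2^s$, and it uses time at least $2^e$. On every run, the plans of this kind therefore correspond to disjoint intervals, and $\OPT\le V$. Running an optimal selection from left to right, until a long outcome occurs, earns at least $(1-np)V=(1-\delta)V$. So approximating $\OPT$ within a factor $1-\delta$ is NP-hard.

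\medskip
In both constructions, the total reward is at most a polynomial multiple of $\OPT$. The value of a polynomial time policy can thus be estimated by sampling, and a PTAS would give $\mathsf{NP}\subseteq\mathsf{BPP}$. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}

We first reduce to instances of constant ratio.

\begin{lemma}\label{lem:bands}
Let $m\ge2$ be an integer. From a timed instance with one mode per job, we can efficiently construct $m$ timed instances of ratio $m^{m-1}$, also with one mode per job. One of them has optimum at least $(1-1/m)V$. Any policy for any of them converts efficiently into a policy for the original instance, losing a factor of at most $1+2/m$.
\end{lemma}
\begin{proof}
For $\sigma\in\{0,\dots,m-1\}$ and $b\in\mathbb Z$, define the band $I_b=[m^{\sigma+bm+1},\,m^{\sigma+(b+1)m})$. Replace each job $(X,f)$ by independent copies, one for each band that contains a value of $f$. The copy for band $b$ has the same size distribution and the reward function
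\[
f_b(t)=\begin{cases}\min\{f(t),\sup I_b\}&\text{if }f(t)\ge\inf I_b,\\0&\text{otherwise.}\end{cases}
\]
This function is non-increasing and has ratio at most $m^{m-1}$.

For a uniformly random $\sigma$, any given positive number lies in a band with probability $1-1/m$. Follow an optimal policy for the original instance. When it earns a reward that lies in a band, run the corresponding copy. Otherwise simulate the job, which only makes later jobs start earlier. For some $\sigma$ this earns at least $(1-1/m)V$.

Conversely, consider a policy for the copies. Run the real job when its first copy is started, say at simulated time $t$, and simulate its later copies. The real job earns at least $f(t)$, and all its copies together earn at most $\sum_bf_b(t)$. The highest band with a non-zero term contributes at most $f(t)$. The next contributes at most $f(t)/m$, and the bounds for subsequent bands decrease by a factor of at least two each. So $\sum_bf_b(t)\le(1+2/m)f(t)$.
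\end{proof}

Each problem in Theorem~\ref{thm:equiv} is a special case of the next. It thus suffices to derive a PTAS for timed instances from one for fixed profits.

Given $\delta$, apply Lemma~\ref{lem:bands} with $m=\lceil1/\delta\rceil$. The optimum of each resulting instance lies between its largest value $f(0)$ and that value times the number of jobs. Trying logarithmically many scalings therefore includes one with $1/2\le V\le1$. Apply Lemma~\ref{lem:embed} with $C=m^{m-1}$, and run the assumed PTAS with accuracy $a\delta/4$, which depends only on $\delta$. One of the resulting policies for the original instance has value $(1-O(\delta))V$. Every run earns at most $nV$, so polynomially many simulations identify a nearly best candidate with high probability. \qed

\end{document}
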